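\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Polygonal dampings by Fourier series]{Stabilisation of waves on the torus
with polygonal dampings: a proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and G\'erard characterised the polygonal dampings which uniformly stabilise
the wave equation on a flat two dimensional torus. Their proof rests on a second
micro-localization. We give a short proof of the whole theorem which uses no
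pseudodifferential calculus. The main step is an elementary estimate on two rows
of lattice points in a thin annulus. It shows that the mass of a quasi-mode
propagates along each side of a closed geodesic separately.

\medskip\noindent
{\sc R\'esum\'e.} Burq et G\'erard ont caract\'eris\'e les amortissements
polygonaux qui stabilisent uniform\'ement l'\'equation des ondes sur un tore plat
de dimension deux. Nous donnons une d\'emonstration courte de leur th\'eor\`eme,
o\`u la seconde microlocalisation est remplac\'ee par une estimation
\'el\'ementaire sur les points d'un r\'eseau situ\'es dans une couronne mince.
\end{abstract}

\maketitle

\section{Notation and main results}

Let $\Gamma\subset\R^2$ be a lattice, for instance $A\Z\times B\Z$ with $A,B>0$,
and let $\T=\R^2/\Gamma$. Functions and sets on $\T$ are identified with periodic
functions and sets in the plane. Given non negative functions
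$a,m\in L^\infty(\T)$, we study the equation
\begin{equation}\label{eq.wave}
(\partial_t^2-\Delta+a\,\partial_t+m)u=0,\qquad
(u,\partial_tu)|_{t=0}\in H^1(\T)\times L^2(\T),
\end{equation}
whose solutions have a non increasing energy
\[
E(u)(t)=\int_{\T}\bigl(|\nabla u|^2+|\partial_tu|^2+m|u|^2\bigr)\,dX .
\]
\emph{Uniform stabilisation} means that there are $C,c>0$ such that
$E(u)(t)\leq Ce^{-ct}E(u)(0)$ for all solutions and all $t\geq0$.

For a continuous damping $a$, this happens exactly when every geodesic meets
$\{a>0\}$ (Rauch--Taylor~\cite{RT}, Ralston~\cite{Ra},
Bardos--Lebeau--Rauch~\cite{BLR}). For a discontinuous damping, a geodesic which
stays on the boundary of the damped region need not be an obstruction. The first
example, due to Lebeau, is the half sphere (see Zhu~\cite{Zh}). On the torus,
Burq and G\'erard~\cite{BG} settled the case where
\begin{equation}\label{eq.poly}
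a=\sum_{j=1}^Na_j1_{R_j},\qquad a_j>0,
\end{equation}
and the $R_j$ are disjoint polygons. Their condition is the following.

\begin{assu}\label{geom}
For some $T>0$, each geodesic segment of length $T$ has at least one of these two
properties.
\begin{enumerate}
\item It meets the interior of a polygon.
\item It shares an interval of positive length with a side of a polygon lying on
its left, and an interval of positive length with a side of a polygon (the same
or another one) lying on its right.
\end{enumerate}
\end{assu}

\begin{theo}[Burq--G\'erard {\cite[Theorem 4]{BG}}]\label{th.main}
For a damping of the form~\eqref{eq.poly}, uniform stabilisation is equivalent to
Assumption~\ref{geom}.
\end{theo}

The purpose of this note is to give an elementary proof of Theorem~\ref{th.main}.
We say that orthonormal coordinates $(x,y)$ in the plane are \emph{adapted} to a
geodesic if this geodesic is the image of the line $\{x=0\}$. An open set
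$U\subset\T$ \emph{flanks} the geodesic if there are $r_0>0$ and non empty
bounded open intervals $I_+,I_-$ such that, in adapted coordinates,
\begin{equation}\label{eq.flank}
(0,r_0)\times I_+\subset U,\qquad(-r_0,0)\times I_-\subset U .
\end{equation}
Under Assumption~\ref{geom}, the union of the interiors of the polygons flanks
every geodesic. The sufficiency in Theorem~\ref{th.main} is therefore a
particular case of the next statement.

\begin{theo}\label{th.suff}
Let $0\leq a\in L^\infty(\T)$ be bounded from below by a positive constant on an
open set $U$ which flanks every closed geodesic. Then uniform stabilisation
holds.
\end{theo}

\begin{rema}
Theorem~\ref{th.suff} is essentially the extension beyond polygons which is
pointed out in the introduction of~\cite{BG}; our contribution is the proof. As
in~\cite{BG}, we argue by contradiction and obtain no explicit decay rate.
\end{rema}

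\begin{rema}
Apart from basic functional analysis, two classical results are quoted without
proof: the Gearhart--Pr\"uss theorem and Carleman's unique continuation theorem.
They are stated in Appendix~\ref{app}, and serve only in the usual reduction to
high frequencies, where the shape of $U$ plays no role.
\end{rema}

The note is organised as follows. In Section~\ref{sec.measure}, assuming that
stabilisation fails, we obtain a probability measure on $\T$ which vanishes on
$U$, and we split it according to the directions of closed geodesics.
Section~\ref{sec.key} contains the main estimate: the mass of a quasi-mode in a
strip $J\times\R$ parallel to a closed geodesic is bounded by its mass in a
rectangle $J\times I$, up to an error $O(|J|)+o(1)$. The interval $J$ is the same
on both sides of this inequality, so we may take $J=(0,r)$ and $J=(-r,0)$, with a
different $I$ for each. This gives Theorem~\ref{th.suff} in
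Section~\ref{sec.end}. In Section~\ref{sec.nec}, an explicit wave packet shows
that Assumption~\ref{geom} is necessary.

We know of two earlier proofs of the sufficiency, the original one~\cite{BG} and
its extension to higher dimensions by Rouveyrol~\cite{Ro}. Both use
semi-classical measures, a non concentration estimate slightly above the scale
$h^{1/2}$ (where $h$ is the wavelength), a second microlocal calculus, and a
transport equation for the resulting measure on a sphere at infinity. Here the
first of these tools is replaced by Proposition~\ref{prop.dec}, and the other
three by Lemma~\ref{lem.key}. The closest work in method is that of
Jaye--Sethi~\cite{JS}, which follows Green--Jaye--Mitkovski~\cite{GJM}. They
combine lattice point counting in annuli with a Logvinenko--Sereda inequality,
and obtain stabilisation for the dampings in $H^{1/2}\cap L^\infty$ which satisfy
the generalised geometric control condition of~\cite{BG}. A function with a jump
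along a segment is not in $H^{1/2}$, so their theorem does not
cover~\eqref{eq.poly}.

Several of our ingredients are borrowed. The general scheme (resolvent estimate,
contradiction, limit measure) is classical and is also that of~\cite{BG}. For the
reduction to thin spectral windows, see~\cite{RTTT}. Proposition~\ref{prop.dec}
is a version in physical space of the known decomposition of semi-classical
measures along rational directions~\cite{Ma,AM}, and we prove it by looking at
pairs of frequencies with a given difference, as Zygmund~\cite{Zy} and
Jakobson~\cite{Ja} did for eigenfunctions. Fourier expansion along the closed
geodesic appears in~\cite{BZ} and in the non concentration estimate
of~\cite{BG}. The use of a minorant together with a Schur bound on the
off-diagonal terms is familiar from Ingham's inequality~\cite{In}. Finally,
testing the decay on waves concentrated near a ray goes back to
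Ralston~\cite{Ra}, and moving the ray towards its undamped side is an idea
of~\cite[Section 5]{BG}.

\section{Quasi-modes and their limit measure}\label{sec.measure}

Functions on $\T$ are expanded as $u=\sum\widehat u(k)e^{ik\cdot X}$, where $k$
runs over the dual lattice $\Gamma^*=\{k\in\R^2;\ k\cdot\Gamma\subset2\pi\Z\}$.
We write $\|\cdot\|$ for the norm of $L^2(\T)$. By a \emph{quasi-mode} we mean a
sequence $(u_n)$ such that $\|u_n\|=1$ and $\widehat u_n$ is supported in
\[
\Sigma_n=\bigl\{k\in\Gamma^*;\ \bigl||k|^2-\lambda_n^2\bigr|
\leq\delta_n\lambda_n\bigr\},
\qquad\text{where }\lambda_n\to+\infty,\quad
\lambda_n^{-1}\leq\delta_n\to0 .
\]
The following standard fact is proved in Appendix~\ref{app}.

\begin{prop}\label{prop.red}
Suppose that $a$ is bounded from below by a positive constant on a non empty open
set $U$, and that uniform stabilisation fails. Then there is a quasi-mode such
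that $\|u_n\|_{L^2(U)}\to0$.
\end{prop}

Given a quasi-mode, we may extract a subsequence so that $|u_n|^2dX$ converges
weakly to a probability measure $\nu$ on $\T$. Then
\begin{equation}\label{eq.open}
\nu(V)\leq\liminf_{n\to\infty}\int_V|u_n|^2\,dX
\qquad\text{for every open set }V\subset\T .
\end{equation}
Let $\mathcal D$ be the countable set of the lines $\R g$, with
$g\in\Gamma\setminus\{0\}$. These are the directions of the closed geodesics.

\begin{prop}\label{prop.dec}
We have $\nu=c_0\,dX+\sum_{\omega\in\mathcal D}\nu_\omega$, where $c_0\geq0$ is a
constant and $\nu_\omega$ is a non negative measure, invariant under the
translations parallel to $\omega$.
\end{prop}

\begin{proof}
Let $u_n^\omega$ be the part of $u_n$ whose frequencies lie in
\[
\Sigma_n^\omega=\{k\in\Sigma_n;\
\operatorname{dist}(k,\omega)\leq\sqrt{\delta_n}\,\lambda_n\}.
\]
After a diagonal extraction, $|u_n^\omega|^2dX$ has a weak limit $\nu_\omega$ for
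every $\omega\in\mathcal D$. Since $|k|\sim\lambda_n$ on $\Sigma_n$, the sets
$\Sigma_n^\omega$ attached to two distinct lines are disjoint for large $n$.
Bessel's inequality then gives $\sum_\omega\nu_\omega(\T)\leq1$.

Fix $q\in\Gamma^*\setminus\{0\}$. The line $q^\perp$ belongs to $\mathcal D$,
because the homomorphism $g\mapsto q\cdot g$ from $\Gamma$ to $2\pi\Z$ cannot be
injective. The $q$-th Fourier coefficient of $|u_n|^2$ is
\begin{equation}\label{eq.coef}
\sum_k\widehat u_n(k+q)\,\overline{\widehat u_n(k)} .
\end{equation}
If $k$ and $k+q$ are in $\Sigma_n$, then
$\bigl|2k\cdot q+|q|^2\bigr|\leq2\delta_n\lambda_n$. Both points are thus within
distance $\delta_n\lambda_n/|q|+|q|/2=o(\sqrt{\delta_n}\,\lambda_n)$ of
$q^\perp$, and belong to $\Sigma_n^{q^\perp}$ when $n$ is large. So, for fixed
$\omega$ and large $n$, replacing $u_n$ by $u_n^\omega$ leaves~\eqref{eq.coef}
unchanged if $\omega=q^\perp$, and turns it into $0$ otherwise. In the limit,
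\[
\widehat{\nu_\omega}(q)=\widehat\nu(q)\quad\text{if }q\perp\omega,
\qquad\widehat{\nu_\omega}(q)=0\quad\text{otherwise}.
\]
The second relation is the invariance of $\nu_\omega$. The two relations together
show that $\nu-\sum_\omega\nu_\omega$ has no Fourier coefficient outside $q=0$.
It is therefore equal to $c_0\,dX$, and its total mass is non negative.
\end{proof}

\section{The case of a single closed geodesic}\label{sec.key}

In this section we fix a quasi-mode $(u_n)$ and a closed geodesic of length $L$,
and we work in adapted coordinates $(x,y)$. Functions on $\T$ are $L$-periodic in
$y$. Accordingly, the frequencies $k=(\xi,\eta)\in\Gamma^*$ lie on the rows
$\eta\in\frac{2\pi}L\Z$.

\begin{prop}\label{prop.key}
Let $I$ be a non empty bounded open interval. There is $C>0$ such that, for $n$
large enough and for every bounded interval $J$,
\[
\int_{J\times(0,L)}|u_n|^2\,dx\,dy\leq
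C\Bigl(\int_{J\times I}|u_n|^2\,dx\,dy+|J|+\sqrt{\delta_n}\Bigr).
\]
\end{prop}

This is a consequence of the following bound on the oscillations in $y$ of the
density.

\begin{lemm}\label{lem.key}
Let $p\in\frac{2\pi}L\Z\setminus\{0\}$. There is $C>0$ such that, for $n$ large
enough and for every bounded interval $J$,
\[
\Bigl|\int_{J\times(0,L)}e^{ipy}|u_n|^2\,dx\,dy\Bigr|
\leq C\bigl(|J|+\sqrt{\delta_n}\bigr).
\]
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{prop.key}]
Shrinking $I$ and using the periodicity, we may suppose that $I\subset(0,L)$.
Take a continuous real $L$-periodic function with mean value $2$ which equals
$-1$ on $[0,L]\setminus I$, and a real trigonometric polynomial
$\psi(y)=\sum_p\psi_pe^{ipy}$ at uniform distance at most $1$ from it. Then
$\psi_0\geq1$, and $\psi\leq0$ on $[0,L]\setminus I$. Hence
\[
1\leq\|\psi\|_{L^\infty}1_I(y)-\sum_{p\neq0}\psi_pe^{ipy},\qquad0<y<L .
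\]
Multiply by $|u_n|^2$, integrate over $J\times(0,L)$, and apply
Lemma~\ref{lem.key} to each of the finitely many terms of the sum.
\end{proof}

The idea behind the lemma is that each half of a row of $\Sigma_n$ either has at
most one point, or is much shorter than its horizontal distance to the points of
$\Sigma_n$ in the nearby rows.

\begin{proof}[Proof of Lemma~\ref{lem.key}]
We drop the index $n$ and write $u=\sum_{k\in\Sigma}c_ke^{i(\xi x+\eta y)}$, where
$\sum|c_k|^2=1/|\T|$. With $k'=(\xi',\eta')$, the integral is equal to
\[
L\sum_{\substack{k,k'\in\Sigma\\ \eta'=\eta+p}}
c_k\overline{c_{k'}}\int_Je^{i(\xi-\xi')x}\,dx .
\]
As $2|c_kc_{k'}|\leq|c_k|^2+|c_{k'}|^2$, its modulus is at most
\[
\frac L2\sum_{k\in\Sigma}|c_k|^2
\sum_{\substack{k'\in\Sigma\\ \eta'=\eta\pm p}}
\min\Bigl(|J|,\frac2{|\xi-\xi'|}\Bigr).
\]
Fix $k=(\xi,\eta)\in\Sigma$ and one of the two values $\eta'=\eta\pm p$, and let
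$F=\{\xi'\geq0;\ (\xi',\eta')\in\Sigma\}$. It is enough to show that, uniformly
in $k$,
\begin{equation}\label{eq.row}
\sum_{\xi'\in F}\min\Bigl(|J|,\frac2{|\xi-\xi'|}\Bigr)\leq|J|+C\sqrt\delta ,
\end{equation}
since the terms with $\xi'\leq0$ are treated by changing $x$ into $-x$.

If $F$ has at most one point, \eqref{eq.row} is clear. Otherwise put
$\alpha=\min F$, $\beta=\max F$ and $s=\beta-\alpha$. If $\rho>0$ denotes the
minimal distance between two points of $\Gamma^*$, then $s\geq\rho$ and
$\#F\leq1+s/\rho\leq2s/\rho$. Since $(\alpha,\eta')$ and $(\beta,\eta')$ belong
to $\Sigma$,
\begin{equation}\label{eq.short}
s^2\leq s\beta\leq\beta^2-\alpha^2\leq2\delta\lambda .
\end{equation}
In particular $\beta\leq2\delta\lambda/\rho=o(\lambda)$, which forces
$|\eta'|=(1+o(1))\lambda$, and then
$|\eta^2-\eta'^2|=|p|\,|\eta+\eta'|=(2|p|+o(1))\lambda$. These $o(1)$ are uniform
in $k$. Let $\xi'\in F$ and write $|\xi-\xi'|=Ks$. For large $n$ we get, using
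first that $k$ and $(\xi',\eta')$ are in $\Sigma$, and then~\eqref{eq.short},
\[
|p|\lambda\leq|\eta^2-\eta'^2|-2\delta\lambda\leq|\xi^2-\xi'^2|
\leq Ks(Ks+2\beta)\leq2\delta\lambda(K+1)^2 .
\]
As $\delta\to0$, it follows that $K\geq\frac12\sqrt{|p|/\delta}$ for large $n$.
The sum in~\eqref{eq.row} is thus at most
\[
\frac{2s}\rho\cdot\frac4s\sqrt{\frac\delta{|p|}}
=\frac8\rho\sqrt{\frac\delta{|p|}} .\qedhere
\]
\end{proof}

\section{Back to the torus, proof of Theorem~\ref{th.suff}}\label{sec.end}

Suppose that uniform stabilisation fails. Let $(u_n)$ be the quasi-mode given by
Proposition~\ref{prop.red}, and let $\nu=c_0\,dX+\sum\nu_\omega$ be its limit
measure. By~\eqref{eq.open} we have $\nu(U)=0$. Hence $c_0=0$, and
$\nu_\omega(U)=0$ for every $\omega\in\mathcal D$.

Fix $\omega\in\mathcal D$ and a geodesic $\gamma$ parallel to $\omega$. It is
closed, so~\eqref{eq.flank} holds in adapted coordinates. Let $V_r$ be the image
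in $\T$ of the strip $\{|x|<r\}$. For $0<r<r_0$, we apply
Proposition~\ref{prop.key} to the rectangles $(0,r)\times I_+$ and
$(-r,0)\times I_-$. On both of them $u_n$ tends to $0$ in $L^2$, so that
\[
\nu(\gamma)\leq\nu(V_r)\leq
\liminf_{n\to\infty}\int_{(-r,r)\times(0,L)}|u_n|^2\,dx\,dy\leq Cr ,
\]
with $C$ independent of $r$. Thus $\nu(\gamma)=0$, and a fortiori
$\nu_\omega(\gamma)=0$. On the other hand, by invariance, $\nu_\omega$ vanishes
on the open set $U+\omega$, which contains $V_{r_0}\setminus\gamma$
by~\eqref{eq.flank}. So $\nu_\omega$ vanishes in a neighbourhood of $\gamma$.

The geodesics parallel to $\omega$ cover the torus, hence $\nu_\omega=0$. This
holds for every $\omega$, so $\nu=0$, whereas $\nu$ is a probability measure.
This contradiction proves Theorem~\ref{th.suff}.\qed

\section{The geometric condition is necessary}\label{sec.nec}

The next proposition excludes any uniform rate of decay, and so completes the
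proof of Theorem~\ref{th.main}.

\begin{prop}
Let $a$ be of the form~\eqref{eq.poly} and suppose that Assumption~\ref{geom}
fails. For every $T>0$ there are solutions $u_\epsilon$ of~\eqref{eq.wave} such
that $E(u_\epsilon)(0)$ and $E(u_\epsilon)(T)$ both tend to $2$ as
$\epsilon\to0$.
\end{prop}

\begin{proof}
Choose $\ell>0$ so small that every square of side $\ell$ projects injectively
into $\T$. Some geodesic segment of length $T+\ell$ has neither of the two
properties in Assumption~\ref{geom}. In suitable adapted coordinates it is
$\{0\}\times[0,T+\ell]$; it meets the interior of no polygon, and it shares no
interval with a side of a polygon lying in the direction $x>0$.

Discard the finitely many $y\in(0,T+\ell)$ for which $(0,y)$ is a vertex or
belongs to a side transverse to the segment. For any other $y$, a polygon whose
closure contains $(0,y)$ coincides near this point with a half plane bounded by
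$\{x=0\}$, which must be the one where $x$ is negative. Therefore $a(x,y)=0$ for
all sufficiently small $x>0$. By dominated convergence,
\[
\theta(\epsilon):=\int_0^{T+\ell}\!\!\int_0^\ell a(\epsilon x,y)^2\,dx\,dy
\longrightarrow0\qquad(\epsilon\to0^+).
\]

Take $\chi\in C_0^\infty(0,\ell)$ with $\int|\chi|^2=1$, and set, for
$0<\epsilon<1$,
\[
v_\epsilon(t,x,y)=\epsilon^{5/2}\,e^{i(y-t)/\epsilon^3}\,
\chi(y-t)\,\chi(x/\epsilon).
\]
At each time this function is supported in a square of side $\ell$, and we regard
it as a function on $\T$ by periodisation. Uniformly in $t$,
\[
\|\partial_tv_\epsilon\|=\|\partial_yv_\epsilon\|=1+O(\epsilon^3),\qquad
\|v_\epsilon\|+\|\partial_xv_\epsilon\|+\|\partial_x^2v_\epsilon\|=O(\epsilon),
\]
so that $E(v_\epsilon)(t)\to2$. Moreover
$|\partial_tv_\epsilon|\leq C\epsilon^{-1/2}$, which gives
$\|a\,\partial_tv_\epsilon\|^2\leq C\theta(\epsilon)$ for $0\leq t\leq T$. Since
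$\partial_t^2v_\epsilon=\partial_y^2v_\epsilon$, the error
\[
f_\epsilon=(\partial_t^2-\Delta+a\,\partial_t+m)v_\epsilon
=-\partial_x^2v_\epsilon+a\,\partial_tv_\epsilon+mv_\epsilon
\]
tends to $0$ in $L^2(\T)$, uniformly for $0\leq t\leq T$. Let $u_\epsilon$
solve~\eqref{eq.wave} with the initial data of $v_\epsilon$. The energy
inequality gives
\[
E(u_\epsilon-v_\epsilon)(T)^{1/2}\leq\int_0^T\|f_\epsilon(t)\|\,dt
\longrightarrow0,
\]
and the conclusion follows because $E^{1/2}$ is a semi-norm.
\end{proof}

\appendix

\section{From resolvent estimates to quasi-modes}\label{app}

We prove Proposition~\ref{prop.red}, using two classical theorems.
\begin{itemize}
\item (Gearhart~\cite{Ge}, Pr\"uss~\cite{Pr}.) Let $\mathcal A$ generate a
strongly continuous semi-group of contractions on a Hilbert space. If
$(\mathcal A-i\lambda)^{-1}$ exists for all $\lambda\in\R$ and is uniformly
bounded, then the norm of $e^{t\mathcal A}$ decays exponentially.
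\item (Carleman~\cite{Ca}; see also~\cite[Theorem XIII.63]{RS}.) If
$g\in H^2_{\mathrm{loc}}(\R^2)$ satisfies $|\Delta g|\leq C|g|$ almost everywhere
and vanishes on a non empty open set, then $g=0$.
\end{itemize}

Let $P=(-\Delta+m)^{1/2}$, a non negative self-adjoint operator with domain
$H^1(\T)$. On $\mathcal H=(\ker P)^\perp\times L^2\subset L^2\times L^2$, define
\[
\mathcal A(f,g)=(Pg,\,-Pf-ag),\qquad
D(\mathcal A)=\mathcal H\cap(H^1\times H^1).
\]
This covers both the case $m=0$, where $\ker P$ consists of the constants, and
the case $m\neq0$. The operator $\mathcal A$ is a bounded dissipative
perturbation of a skew-adjoint operator with compact resolvent. It therefore
generates a semi-group of contractions, and its spectrum consists of eigenvalues.
If $u$ solves~\eqref{eq.wave}, then $(Pu,\partial_tu)$ is a trajectory of this
semi-group, with squared norm $E(u)$.

Since stabilisation fails, either $\mathcal A$ has an eigenvalue on $i\R$, or its
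resolvent is unbounded there. In both cases we find $\lambda_n\in\R$ and unit
vectors $(f_n,g_n)\in D(\mathcal A)$ such that
$(\mathcal A-i\lambda_n)(f_n,g_n)\to0$. By complex conjugation and extraction, we
may suppose that $0\leq\lambda_n\to\lambda\in[0,+\infty]$. The real part of the
scalar product with $(f_n,g_n)$ gives $\int a|g_n|^2\to0$. Hence
\begin{equation}\label{eq.system}
\|g_n\|_{L^2(U)}\to0,\qquad\|Pg_n-i\lambda_nf_n\|\to0,\qquad
\|Pf_n+i\lambda_ng_n\|\to0 .
\end{equation}

\smallskip\noindent
\emph{Bounded frequencies.} If $\lambda<+\infty$, then $(f_n,g_n)$ is bounded in
$H^1\times H^1$. A subsequence converges in $\mathcal H$ to a unit vector
$(f,g)\in D(\mathcal A)$ with $Pg=i\lambda f$, $Pf=-i\lambda g$, and $g=0$ on
$U$. Thus $g\in H^2$ and $(-\Delta+m)g=\lambda^2g$, so $g=0$ by Carleman's
theorem. Then $f\in\ker P\cap(\ker P)^\perp$ vanishes too, which is impossible.

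\smallskip\noindent
\emph{High frequencies.} We therefore have $\lambda_n\to+\infty$.
By~\eqref{eq.system},
\[
\|(P+\lambda_n)(g_n-if_n)\|\to0,\qquad\|(P-\lambda_n)(g_n+if_n)\|\to0 .
\]
As $P\geq0$, the first relation implies $\|g_n-if_n\|\to0$. Consequently
$w_n=g_n+if_n$ satisfies $\|w_n\|^2\to2$ and $\|w_n\|_{L^2(U)}\to0$. Let
$v_n=1_{[\lambda_n-1,\lambda_n+1]}(P)w_n$. The spectral theorem gives
$\|w_n-v_n\|\leq\|(P-\lambda_n)w_n\|\to0$ and
\[
\|(\Delta+\lambda_n^2)v_n\|\leq(2\lambda_n+1)\|(P-\lambda_n)w_n\|
+\|m\|_{L^\infty}\|w_n\|=o(\lambda_n).
\]
Choose $\delta_n\to0$ with $\delta_n\geq\lambda_n^{-1}$ and
$\|(\Delta+\lambda_n^2)v_n\|\leq\delta_n^2\lambda_n$. By Parseval's identity, the
part of $v_n$ with frequencies outside $\Sigma_n$ has norm at most $\delta_n$.
Removing this part and normalising, we obtain a quasi-mode which tends to $0$ in
$L^2(U)$.\qed

\end{document}
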